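\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref,enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\textup{(\Alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\title{Missing periods for polynomial automorphisms of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial automorphism of the plane of H\'enon type, defined over an algebraically closed field of characteristic zero. We ask for which $N$ the map $f$ has a cycle of length exactly $N$. We show that every $N \ge 5$ occurs, that $f$ misses at most one period, and we list all the maps that miss one. This is the analogue for plane automorphisms of Baker's 1964 theorem on polynomials in one variable. We also give a lower bound for the number of $N$-cycles which is exponential in $N$ and independent of the map.
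\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $K$, which has characteristic zero unless we say otherwise. For a polynomial self-map $f$ of $K^k$, write $f^N$ for its $N$th iterate. A point $P$ has \textbf{exact period} $N$ if $N$ is the least positive integer with $f^N(P) = P$. We say that $f$ \textbf{misses} $N$ if it has no point of exact period $N$.

It is often easy to count the solutions of $f^N(P) = P$ with multiplicity. Such a count does not show that the period $N$ occurs, because an $N$-cycle may collapse onto a shorter cycle. In dimension one, it is known precisely when all the $N$-cycles collapse at once.

\begin{thm}[{Baker \cite[Thm.~2]{baker}}]\label{thm:baker}
A polynomial $g \in K[z]$ of degree at least $2$ misses $N$ if and only if $N = 2$ and $g$ is affinely conjugate to $z^2 - 3/4$.
\end{thm}

(Baker worked over $\bbC$, and the Lefschetz principle gives the statement over $K$.) He also treated rational functions, for which the exceptions were listed by Kisaka \cite{kisaka}.

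Invertible polynomial maps with nontrivial dynamics first appear in dimension two. A \textbf{H\'enon map} is an automorphism of $K^2$ of the form
\[
	h_{p,a}(x,y) := (y,\ p(y) - ax), \qquad a \in K^\times,\quad p \in K[z],\quad \deg p \ge 2.
\]
A polynomial automorphism is \textbf{of H\'enon type} if it is conjugate, by a polynomial automorphism, to a composition of $m \ge 1$ H\'enon maps. Friedland and Milnor \cite{fm} showed that every other automorphism of $\bbC^2$ is conjugate to an affine or a triangular map. Thus the automorphisms of H\'enon type are those whose iterates have exponentially growing degree.

\begin{ques}\label{ques:main}
Which periods can an automorphism of H\'enon type miss, and which automorphisms miss them?
\end{ques}

Earlier work gives an asymptotic answer, one map at a time. If $f$ is a composition of H\'enon maps of total degree $d$, then $f^N$ has $d^N$ fixed points counted with multiplicity \cite{fm}. Bedford, Lyubich, and Smillie \cite{bls} proved over $\bbC$ that the number of saddle points of exact period $N$ is asymptotic to $d^N$, and de Th\'elin, Dinh, and Kaufmann \cite{ddk} have recently made this quantitative. Hence each $f$ misses only finitely many periods. The thresholds in these results depend on $f$, however, and to our knowledge no threshold valid for all H\'enon maps of a given degree was known. In dimension one, Fatou's bound on the number of parabolic cycles limits how much collapsing can occur. It rests on critical points, and an automorphism has none.

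Here are two examples of missing periods. The second iterate of $(x,y) \mapsto (y, y^d + x)$ fixes $(x,y)$ only if $x^d = y^d = 0$, so this map misses $2$ for every $d \ge 2$. (Jacobian $-1$ is exceptional for period two in the multiplier problem as well; see \cite[\S 4]{cd}.)

Next, consider the area-preserving map $(x,y) \mapsto (y, y^2 - x)$. A fixed point of its fourth iterate corresponds to a solution of
\[
	z_0^2 = z_1 + z_3 = z_2^2, \qquad z_1^2 = z_0 + z_2 = z_3^2.
\]
If $z_2 \ne z_0$, then $z_2 = -z_0$. This forces $z_1 = z_3 = 0$ and then $z_0 = z_2 = 0$, which is absurd. In the same way $z_3 = z_1$. So this map misses $4$, something that no polynomial in one variable can do.

Our main theorem answers Question~\ref{ques:main} completely.

\begin{thm}\label{thm:main}
Let $f$ be an automorphism of $K^2$ of H\'enon type, and let $N \ge 1$. Then $f$ misses $N$ if and only if one of the following holds:
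\begin{enumerate}
\item $N = 2$, and $f$ is conjugate to $(y,\ y^d + x)$ with $d \ge 2$, or to $\left(y,\ y^2 - \frac34(1+a)^2 - ax\right)$ with $a \in K^\times$;
\item $N = 3$, and $f$ is conjugate to $\left(y,\ y^2 - \frac34 a - ax\right)$ with $(a+1)(7a^2 - 13a + 7) = 0$;
\item $N = 4$, and $f$ is conjugate to $(y,\ y^2 - ax)$ with $(a-1)(5a^2 + 6a + 5) = 0$;
\item $N = 2$, and $f$ is conjugate to the second iterate of a map in \textup{(C)}.
\end{enumerate}
In particular, $f$ has points of every exact period $N \ge 5$. Moreover, $f$ misses at most one period.
\end{thm}

For large $N$ the proof produces many cycles, and it also works in most positive characteristics. Let $\omega(N)$ denote the number of distinct primes dividing $N$.

\begin{thm}\label{thm:count}
Let $K$ be an algebraically closed field of arbitrary characteristic, and let $f$ be a composition of $m$ H\'enon maps whose degrees, in order, are $d_0,\ldots,d_{m-1}$. Set $d_m := d_0$, and suppose that the integers $d_i$ and $d_id_{i+1} - 1$ are nonzero in $K$ for $0 \le i < m$. If $mN > 2^{\omega(N)+1}$, then the number of points of exact period $N$ for $f$ is at least
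\[
	2^{\,mN/2 \,-\, 2^{\omega(N)} \,-\, 1}.
\]
\end{thm}

Since $2^{\omega(N)} = N^{o(1)}$, every automorphism of H\'enon type in characteristic zero has at least $2^{(1/2 - o(1))N}$ cycles of length $N$, where the $o(1)$ does not depend on the map.

The plan of the proof resembles that of Doyle's work \cite{doyle} on a dual problem for $z^d + c$, in which the point is fixed and the map varies. Doyle replaces the exact dynamical condition by a polynomial equation, supposes that every solution is degenerate, and deduces an inequality between the size of the problem at level $N$ and its size at the lower levels. The inequality holds only in a few small cases, which are then examined directly. In his setting the degenerate solutions are simple, by the smoothness of a modular curve, so they can be counted. Here they can have large multiplicity: in the second example above, the origin accounts for $13$ of the $16$ fixed points of the fourth iterate. We therefore count solutions with polynomial weights. Certain weighted sums can be evaluated exactly, without knowing any multiplicities. If every solution is degenerate, these sums force $mN \le 2^{\omega(N)+1}$, which leaves five pairs $(m,N)$ with $N \ge 2$.

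Two ingredients are classical. One is the use of traces to detect the distinct solutions of a polynomial system, which goes back to Hermite; see \cite{clo}. The other is that traces for systems like ours are computable, for instance by residues \cite{cds}. We give a direct proof of the closed formula that we need. Cycles of small period for \emph{quadratic} H\'enon maps have also long been computed explicitly (see \cite{hz,eg}), and the computations for $d = 2$ in \S\ref{sec:short} are of that kind.

The article is arranged as follows. In \S\ref{sec:traces} we describe periodic points by cyclic systems of equations and prove the trace formula. In \S\ref{sec:main} we prove Theorem~\ref{thm:count}, settle the five remaining pairs, and deduce Theorem~\ref{thm:main}. The last section contains some questions and a partial result in higher dimension.

\section{Periodic sequences and their traces}\label{sec:traces}

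In this section $K$ may have any characteristic, provided that the degrees $d_i$ are nonzero in $K$.

\subsection{Periodic sequences}

Let $f = h_{p_{m-1},a_{m-1}} \circ \cdots \circ h_{p_0,a_0}$ and $d_i := \deg p_i$. Extend $p_i$, $a_i$, and $d_i$ to all $i \in \bbZ$ with period $m$. Each point $(z_{-1},z_0) \in K^2$ extends uniquely to a sequence $(z_i)_{i \in \bbZ}$ with
\begin{equation}\label{eq:rec}
	p_i(z_i) = z_{i+1} + a_i z_{i-1} \qquad \text{for all } i,
\end{equation}
and $f$ acts by shifting this sequence $m$ places. We call $f$ \textbf{normalized} if each $p_i$ is monic and its coefficient of $z^{d_i - 1}$ is zero. The following is part of the normal form of \cite{fm}.

\begin{lem}\label{lem:normal}
The map $f$ is conjugate to a normalized composition with the same $m$ and the same degrees $d_i$.
\end{lem}

\begin{proof}
Substitute $z_i = \alpha_i u_i + \beta_i$, with $\alpha_i \in K^\times$ and $\beta_i \in K$ of period $m$. Then \eqref{eq:rec} keeps its form, with $p_i$ replaced by
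\[
	\alpha_{i+1}^{-1}\big(p_i(\alpha_i u + \beta_i) - \beta_{i+1} - a_i\beta_{i-1}\big)
\]
and $a_i$ replaced by $a_i\alpha_{i-1}/\alpha_{i+1}$. Taking $\beta_i$ to be the mean of the roots of $p_i$ kills the coefficient of $u^{d_i-1}$. The new polynomials are monic if $\alpha_{i+1} = c_i\alpha_i^{d_i}$ for all $i$, where $c_i$ is the leading coefficient of $p_i$. These conditions reduce to one equation $\alpha_0^{d_0\cdots d_{m-1} - 1} = c$ with $c \in K^\times$, which has a solution.
\end{proof}

From now on $f$ is normalized. Fix $N \ge 1$ and put $n := mN$. The fixed points of $f^N$ correspond to the solutions of \eqref{eq:rec} indexed by $i \in \bbZ/n\bbZ$; we refer to these simply as \textbf{solutions}, and to the elements of $\bbZ/n\bbZ$ as \textbf{sites}. A solution is \textbf{degenerate} if the corresponding point has exact period less than $N$. Equivalently, the solution is invariant under the shift $i \mapsto i + n/\ell$ for some prime $\ell \mid N$. Thus $f$ misses $N$ if and only if every solution is degenerate.

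Consider the algebra
\[
	A := K\big[z_i : i \in \bbZ/n\bbZ\big] \big/ \big(p_i(z_i) - z_{i+1} - a_iz_{i-1} : i \in \bbZ/n\bbZ\big).
\]
By Lemma~\ref{lem:free} below, $A$ has dimension $D := d_0d_1\cdots d_{n-1}$. In particular, solutions exist. For a polynomial $G$ in the $z_i$, let $\Tr(G)$ be the trace of multiplication by $G$ on $A$. The algebra $A$ is a product of local algebras, one for each solution $\mathbf z$, and the dimension $\mu(\mathbf z)$ of that factor is the \textbf{multiplicity} of $\mathbf z$. Hence
\begin{equation}\label{eq:stick}
	\Tr(G) = \sum_{\mathbf z} \mu(\mathbf z)\, G(\mathbf z).
\end{equation}
We will repeatedly use the consequence that two polynomials which agree at every solution have the same trace.

\subsection{A trace formula}

It is no harder to work with a more general system. Let $R$ be a commutative ring and $I$ a finite set. For $i \in I$, let $p_i \in R[z]$ be monic of degree $d_i \ge 2$. For $i,j \in I$, let $a_{ij} \in R$. Put
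\[
	F_i := p_i(z_i) - \sum_{j \in I} a_{ij}z_j, \qquad B := R[z_i : i \in I]/(F_i : i \in I).
\]

\begin{lem}\label{lem:free}
The monomials $z^\alpha = \prod_i z_i^{\alpha_i}$ with $0 \le \alpha_i < d_i$ form an $R$-basis of $B$.
\end{lem}

\begin{proof}
For such $\alpha$ and integers $t_i \ge 0$, the polynomial $z^\alpha\prod_i F_i^{t_i}$ equals $\prod_i z_i^{\alpha_i + d_it_i}$ plus terms of lower total degree. Every monomial arises exactly once in this way, so these polynomials form a basis of $R[z_i : i \in I]$. Those with some $t_i > 0$ span the ideal generated by the $F_i$.
\end{proof}

So traces on $B$ are defined, and they commute with change of the ring $R$. For $q \in R[z]$, let $S_i(q)$ be the trace of $q$ on $R[z]/(p_i)$. Over $K$, this is the sum of the values of $q$ at the roots of $p_i$, with multiplicity. Let $L_i(q)$ be the coefficient of $z^{d_i-1}$ in $q$. Note that $S_i(1) = d_i$ and $L_i(1) = 0$.

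\begin{prop}\label{prop:trace}
Suppose that $a_{ii} = 0$ for all $i$, and let $q_i \in R[z]$ have degree less than $d_i$. Then the trace of $\prod_i q_i(z_i)$ on $B$ is
\[
	\sum_{\pi}\ \prod_{\pi(i) = i} S_i(q_i) \cdot \prod_{\pi(i) \ne i} a_{i\pi(i)}L_i(q_i) \cdot \prod_{\gamma} \Big(\Big(\prod_{i \in \gamma} d_i\Big) - 1\Big),
\]
where $\pi$ runs over the permutations of $I$ and $\gamma$ runs over the cycles of $\pi$ of length at least $2$.
\end{prop}

\begin{proof}
By multilinearity, we may take $q_i = z^{\beta_i}$ with $0 \le \beta_i < d_i$. Write $p_i = z^{d_i} + \sum_{k < d_i} c_{ik}z^k$. We may assume that $R$ is the polynomial ring over $\bbZ$ in the indeterminates $c_{ik}$ and $a_{ij}$ ($i \ne j$). Let $(e_i)$ be the standard basis of $\bbZ^I$, and assign degrees in $\bbZ^I$ by
\[
	\deg z_i = e_i, \qquad \deg c_{ik} = (d_i - k)e_i, \qquad \deg a_{ij} = d_ie_i - e_j.
\]
Each $F_i$ is homogeneous, so $B$ is graded and has a homogeneous basis. The diagonal entries of the matrix of multiplication by $z^\beta$ are therefore homogeneous of degree $\beta$, and so is the trace $\tau \in R$ of $z^\beta$.

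Consider a monomial occurring in $\tau$. Write it as $\prod a_{ij}^{u_{ij}}$ times a monomial in the $c_{ik}$, the latter having degree $\sum_i \kappa_ie_i$ with $\kappa_i \ge 0$. Put $t_i := \sum_j u_{ij}$ and $t_i' := \sum_j u_{ji}$. Comparing degrees gives
\begin{equation}\label{eq:balance}
	\beta_i = d_it_i - t_i' + \kappa_i \qquad \text{for all } i \in I.
\end{equation}
Let $U := \{i : t_i > 0\}$. Since $\sum_{i \in U} t_i' \le \sum_{i \in I} t_i' = \sum_{i \in U} t_i$, summing \eqref{eq:balance} over $U$ yields
\[
	\sum_{i \in U} (d_i - 1) \ \ge\ \sum_{i \in U} \beta_i \ \ge\ \sum_{i \in U} (d_i - 1)t_i \ \ge\ \sum_{i \in U}(d_i - 1).
\]
Equality must hold throughout. Thus $t_i' = 0$ for $i \notin U$, while for $i \in U$ we have $\beta_i = d_i - 1$, $t_i = 1$, and $\kappa_i = 0$. By \eqref{eq:balance}, also $t_i' = 1$ for $i \in U$. It follows that $\prod a_{ij}^{u_{ij}}$ equals $a_\pi := \prod_{\pi(i) \ne i} a_{i\pi(i)}$ for a permutation $\pi$ which moves exactly the elements of $U$. We conclude that
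\[
	\tau = \sum_\pi a_\pi C_\pi,
\]
where $C_\pi$ is a polynomial in the $c_{ik}$ with $\pi(i) = i$, and $C_\pi = 0$ unless $\beta_i = d_i - 1$ for every $i$ moved by $\pi$.

Fix $\pi$ satisfying this last condition. To find $C_\pi$, we may set equal to zero all the $a_{ij}$ that do not divide $a_\pi$, and all the $c_{ik}$ with $\pi(i) \ne i$. Then $B$ becomes a tensor product, and the trace becomes the product of the traces on the factors. There is a factor $R[z]/(p_i)$ for each fixed point $i$ of $\pi$, and it contributes $S_i(z^{\beta_i})$. There is also a factor for each cycle $\gamma$ of length at least $2$, defined by
\[
	z_i^{d_i} = a_{i\pi(i)}z_{\pi(i)} \qquad (i \in \gamma).
\]
This factor has rank $d_\gamma := \prod_{i \in \gamma} d_i$. Over an algebraic closure of the fraction field of $R$, its equations have the zero solution and $d_\gamma - 1$ distinct solutions with no zero coordinate. All the solutions are therefore simple. Multiplying the equations together shows that $\prod_{i \in \gamma} z_i^{d_i-1} = \prod_{i \in \gamma} a_{i\pi(i)}$ at each nonzero solution. So this factor contributes $(d_\gamma - 1)\prod_{i \in \gamma} a_{i\pi(i)}$, and $C_\pi$ has the asserted value.
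\end{proof}

We return to the algebra $A$ and assume that $n \ge 3$. Here $a_{i,i+1} = 1$ and $a_{i,i-1} = a_i$, and all other $a_{ij}$ vanish. A permutation that contributes to Proposition~\ref{prop:trace} is either a product of disjoint transpositions of neighboring sites or one of the two rotations $i \mapsto i \pm 1$. Put
\[
	w_i := a_{i+1}(d_id_{i+1} - 1).
\]
By a \textbf{matching} we mean a set of disjoint pairs of sites of the form $\{i,i+1\}$. For polynomials $q_i$ of degree less than $d_i$, we obtain
\begin{equation}\label{eq:matching}
\begin{split}
	\Tr\Big(\prod_i q_i(z_i)\Big) = {}& \sum_{\text{matchings } \mathcal M}\ \prod_{\{i,i+1\} \in \mathcal M} w_iL_i(q_i)L_{i+1}(q_{i+1}) \prod_{i \text{ unmatched}} S_i(q_i) \\
	&+ (D - 1)\Big(1 + \prod_i a_i\Big)\prod_i L_i(q_i).
\end{split}
\end{equation}
The most useful weights are
\[
	\psi_i := z_i^{d_i - 1} - \frac{1}{d_i}S_i(z^{d_i-1}),
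\]
which are chosen so that $S_i$ takes the value $0$ on them and $L_i$ takes the value $1$. For a set $T$ of sites, write $\psi_T := \prod_{i \in T}\psi_i$.

\begin{lem}\label{lem:values}
Suppose that $n \ge 3$. Let $i \ne j$ be sites, and let $q, r \in K[z]$ have degrees less than $d_i$ and $d_j$ respectively.
\begin{enumerate}
\item We have $\Tr(q(z_i)) = \frac{D}{d_i}S_i(q)$. In particular, $\Tr(z_i) = 0$.
\item We have $\Tr(q(z_i)r(z_j)) = \frac{D}{d_id_j}\big(S_i(q)S_j(r) + \epsilon\, L_i(q)L_j(r)\big)$, where $\epsilon = w_i$ if $j = i+1$, $\epsilon = w_j$ if $j = i-1$, and $\epsilon = 0$ otherwise.
\item Suppose that all the $w_i$ are nonzero, and let $T$ be a proper subset of $\bbZ/n\bbZ$. Then $\Tr(\psi_T) \ne 0$ if and only if some matching covers exactly the sites of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:matching} with the polynomial $1$ at the unused sites. Since $L_k(1) = 0$, the last term of \eqref{eq:matching} vanishes, and so does the term of any matching that covers an unused site. This gives (A) and (B); note that $S_i(z) = 0$ because $f$ is normalized. In (C), the term of a matching also vanishes if it leaves a site of $T$ unmatched. As $T$ is a disjoint union of paths, at most one matching covers exactly $T$, and its term is a product of nonzero factors $w_i$ and $d_k$.
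\end{proof}

\section{Degenerate solutions and exact periods}\label{sec:main}

We first show that the solutions cannot all be degenerate once $n$ is large enough compared with $2^{\omega(N)}$. We then examine the few values of $(m,N)$ that this argument does not reach.

\subsection{Long cycles}\label{sec:long}

In this subsection $K$ and $f$ are as in Theorem~\ref{thm:count}, so all the $d_i$ and $w_i$ are nonzero in $K$. We begin with a weight that vanishes at every degenerate solution. For each set $\Lambda$ of primes dividing $N$, define the site $k_\Lambda := \sum_{\ell \in \Lambda} n/\ell$, and put
\[
	E := \sum_\Lambda (-1)^{|\Lambda|}\,\psi_{k_\Lambda}.
\]

\begin{lem}\label{lem:E}
The $2^{\omega(N)}$ sites $k_\Lambda$ are distinct, and $E$ vanishes at every degenerate solution.
\end{lem}

\begin{proof}
If $\Lambda \ne \Lambda'$, then $\sum_{\ell \in \Lambda} 1/\ell - \sum_{\ell \in \Lambda'} 1/\ell$ is not an integer, since it has negative valuation at any prime lying in just one of the two sets. This proves the first claim.

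Each $k_\Lambda$ is a multiple of $m$, so the $\psi_{k_\Lambda}$ are all given by the same polynomial in their respective variables. If a solution is invariant under the shift by $n/\ell$, then the terms of $E$ indexed by $\Lambda$ and $\Lambda \cup \{\ell\}$ cancel at that solution, for each $\Lambda$ not containing $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:normal}, we may assume that $f$ is normalized. Let $\Sigma$ be the set of sites $k_\Lambda$, and let $W := |\Sigma| = 2^{\omega(N)}$. The hypothesis is that $n > 2W$; in particular, $n \ge 3$.

The $n - W$ sites outside $\Sigma$ lie in at most $W$ arcs of consecutive sites. Since $n - W > W$, one of these arcs has at least two sites. So there is a site $k \in \Sigma$ with $k+1, k+2 \notin \Sigma$. The $n - W - 2$ sites outside $\Sigma \cup \{k+1,k+2\}$ again lie in at most $W$ arcs. Among them we can therefore choose $r$ disjoint pairs $\{u_1,u_1+1\},\ldots,\{u_r,u_r+1\}$, where $r \ge 0$ and
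\[
	r \ \ge\ \frac{(n - W - 2) - W}{2} \ =\ \frac n2 - W - 1.
\]
Number the pairs in the order in which they are met along $k+3, k+4, \ldots, k+n-1$. For subsets $X, Y \subseteq \{1,\ldots,r\}$, define
\[
	M_{X,Y} := \Tr\Big(E\,\psi_{k+1} \prod_{x \in X}\psi_{u_x}\prod_{y \in Y}\psi_{u_y+1}\Big).
\]
We compute the rank of the $2^r \times 2^r$ matrix $M$ in two ways.

By \eqref{eq:stick}, $M$ is a sum of matrices of rank at most one, with one summand for each solution. By Lemma~\ref{lem:E}, the summands of the degenerate solutions are zero. So the rank of $M$ is at most the number of points of exact period $N$.

On the other hand, expanding $E$ writes $M_{X,Y}$ as a signed sum of the traces $\Tr(\psi_T)$, where
\[
	T = \{k', k+1\} \cup \{u_x : x \in X\} \cup \{u_y + 1 : y \in Y\}, \qquad k' \in \Sigma.
\]
The sites listed are distinct, and $k+2 \notin T$, so Lemma~\ref{lem:values}(C) applies. A matching that covers exactly $T$ must pair $k+1$ with $k$. Hence only the term $k' = k$ can be nonzero. In that term, such a matching must pair each $u_x$ with either $u_x + 1$ or $u_{x-1}+1$. It thus defines a bijection from $X$ to $Y$ which sends each $x$ to $x$ or $x - 1$. So $M_{X,Y} \ne 0$ implies that either $Y = X$ or $\sum_{y \in Y} y < \sum_{x \in X} x$. When $Y = X$ a matching does exist, so $M_{X,X} \ne 0$.

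If we order the subsets by the sum of their elements, then $M$ is triangular with nonzero diagonal. Its rank is therefore $2^r$, and the theorem follows.
\end{proof}

The hypothesis of Theorem~\ref{thm:count} rarely fails.

\begin{lem}\label{lem:numerical}
Let $m \ge 1$ and $N \ge 2$. Then $mN > 2^{\omega(N)+1}$, unless
\[
	(m,N) \in \{(1,2),\ (1,3),\ (1,4),\ (1,6),\ (2,2)\}.
\]
\end{lem}

\begin{proof}
If $\omega(N) = 1$, the inequality fails only when $mN \le 4$. If $\omega(N) = 2$, it fails only when $mN \le 8$, that is, when $(m,N) = (1,6)$. If $\omega(N) \ge 3$, then $N \ge 6 \cdot 5^{\omega(N)-2} > 2^{\omega(N)+1}$.
\end{proof}

\subsection{Short cycles}\label{sec:short}

For the rest of this section $K$ has characteristic zero and $f$ is normalized. When $m = 1$, we drop the subscripts from $p$, $a$, $d$, $S$, $L$, and $w = a(d^2-1)$. We start with the one case in which $n < 3$.

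\begin{prop}\label{prop:two}
The map $h_{p,a}$ misses $2$ if and only if either $a = -1$ and $p = z^d$, or $p = z^2 - \frac34(1+a)^2$.
\end{prop}

\begin{proof}
The equations are $p(z_0) = (1+a)z_1$ and $p(z_1) = (1+a)z_0$. If $a = -1$, a solution with $z_0 \ne z_1$ exists if and only if $p$ has two distinct roots. Since $p$ is normalized, this means that $p \ne z^d$.

If $a \ne -1$, such a solution is a $2$-cycle of the polynomial $g = p/(1+a)$. By Theorem~\ref{thm:baker}, there is none if and only if $g$ is conjugate to $z^2 - 3/4$. This requires $p = z^2 + c$ for some $c$. In that case $g$ is conjugate to $z^2 + c/(1+a)^2$, and the condition becomes $c/(1+a)^2 = -3/4$.
\end{proof}

In the other cases we use the following lemma to show that the polynomials $p_i$ are monomials.

\begin{lem}\label{lem:monomial}
Let $n \ge 3$, let $i$ be a site, and suppose that $\Tr(z_i\,r(z_i)) = 0$ for every $r \in K[z]$ of degree less than $d_i$. Then $p_i = z^{d_i}$ and $\Tr(z_i^{2d_i-2}) = 0$.
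\end{lem}

\begin{proof}
We claim that $\Tr(z_i^k) = \frac{D}{d_i}S_i(z^k)$ for $1 \le k \le d_i$. For $k < d_i$ this is Lemma~\ref{lem:values}(A). For $k = d_i$ it follows from the same lemma, because in $A$ we have
\[
	z_i^{d_i} = \big(z_i^{d_i} - p_i(z_i)\big) + z_{i+1} + a_iz_{i-1}
\]
and $S_i(p_i) = 0$. By hypothesis, the first $d_i$ power sums of the roots of $p_i$ therefore vanish, and Newton's identities give $p_i = z^{d_i}$.

Now $z_i^{2d_i-2} = z_i^{d_i-2}(z_{i+1} + a_iz_{i-1})$ in $A$. This has trace zero by Lemma~\ref{lem:values}(B), since $S_{i \pm 1}(z) = 0$ and $L_i(z^{d_i-2}) = 0$.
\end{proof}

\begin{prop}\label{prop:threesix}
The map $h_{p,a}$ never misses $6$. It misses $3$ if and only if $p = z^2 - \frac34a$ and
\[
	(a+1)(7a^2 - 13a + 7) = 0.
\]
\end{prop}

\begin{proof}
Suppose that $h_{p,a}$ misses $N \in \{3,6\}$, and let $q,r \in K[z]$ have degree less than $d$. If $N = 3$, then $q(z_0) = q(z_1)$ at every solution. If $N = 6$, then every solution has period dividing $2$ or $3$, so $q(z_0) = q(z_2) + q(z_3) - q(z_5)$ at every solution. Multiplying by $r(z_0)$ and applying Lemma~\ref{lem:values}(B), we find that
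\begin{equation}\label{eq:samesite}
	\Tr\big(q(z_0)r(z_0)\big) = d^{N-2}\big(S(q)S(r) \pm w\,L(q)L(r)\big),
\end{equation}
where the sign is $+$ for $N = 3$ and $-$ for $N = 6$.

\textbf{Case 1:} $d \ge 3$. Here $S(z) = L(z) = 0$. Taking $q = z$ in \eqref{eq:samesite} shows that Lemma~\ref{lem:monomial} applies, so $p = z^d$ and $\Tr(z_0^{2d-2}) = 0$. Taking $q = r = z^{d-1}$ in \eqref{eq:samesite} now gives $0 = \pm d^{N-2}w$, a contradiction.

\textbf{Case 2:} $d = 2$ and $N = 6$. Write $p = z^2 + c$; then $\psi_i = z_i$. The trace $C(j) := \Tr(z_iz_{i+j})$ does not depend on $i$, and by Lemma~\ref{lem:values}(B) and \eqref{eq:samesite} we have
\[
	C(0) = -48a, \qquad C(\pm 1) = 48a, \qquad C(\pm 2) = C(3) = 0.
\]
Since $z_i^2 = z_{i+1} + az_{i-1} - c$ in $A$, it follows that
\[
	\Tr(z_i^2z_{i+j}) = C(j-1) + aC(j+1).
\]
A product of three distinct variables has trace zero by Lemma~\ref{lem:values}(C). The polynomial $H := (z_0 - z_3)(z_1 - z_5)$ vanishes at every solution, so
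\begin{align*}
	0 = \Tr(z_3H) &= \Tr(z_3^2z_5) - \Tr(z_3^2z_1) = 48a(1-a), \\
	0 = \Tr(z_1H) &= \Tr(z_1^2z_0) - \Tr(z_1^2z_3) = -48a(1+a).
\end{align*}
These equations are incompatible with $a \ne 0$.

\textbf{Case 3:} $d = 2$ and $N = 3$. We now drop the assumption that $3$ is missed and determine exactly when it is. Write $p = z^2 + c$, let $\rho$ be a primitive cube root of unity, and put $z_j = u + v\rho^j + v'\rho^{-j}$. The equations \eqref{eq:rec} become
\[
	u^2 + 2vv' + c = (1+a)u, \qquad v'^2 = \alpha v, \qquad v^2 = \alpha'v',
\]
where $\alpha := \rho + a\rho^{-1} - 2u$ and $\alpha' := \rho^{-1} + a\rho - 2u$. A solution is nondegenerate if and only if $(v,v') \ne (0,0)$. In that case the last two equations give $vv' = \alpha\alpha' \ne 0$. Conversely, if $\alpha\alpha' \ne 0$, then the last two equations have a solution with $vv' = \alpha\alpha'$: take $v^3 = \alpha\alpha'^2$ and $v' = v^2/\alpha'$. Define
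\begin{align*}
	P(u) &:= \alpha\alpha' = 4u^2 + 2(1+a)u + a^2 - a + 1, \\
	Q(u) &:= 2P(u) + u^2 - (1+a)u + c = 9u^2 + 3(1+a)u + 2(a^2 - a + 1) + c.
\end{align*}
We have shown that $3$ is missed if and only if every root of $Q$ is a root of $P$. There are two ways for this to happen. The first is that $4Q = 9P$, which holds if and only if $a = -1$ and $c = 3/4$. The second is that $Q$ has a double root, necessarily $u_0 = -(1+a)/6$, and that $P(u_0) = 0$. Since
\[
	P(u_0) = \frac{7a^2 - 13a + 7}{9}, \qquad Q(u_0) = c + \frac{7a^2 - 10a + 7}{4},
\]
this holds if and only if $7a^2 - 13a + 7 = 0$ and $c = -3a/4$.
\end{proof}

A H\'enon map $h$ misses $4$ if and only if $h \circ h$ misses $2$. The pair $(m,N) = (1,4)$ is therefore a special case of the pair $(2,2)$, which we treat last.

\begin{prop}\label{prop:four}
The map $f = h_{p_1,a_1} \circ h_{p_0,a_0}$ misses $2$ if and only if $p_0 = p_1 = z^2$ and $a_0 = a_1 = a$, where
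\[
	(a-1)(5a^2 + 6a + 5) = 0.
\]
\end{prop}

\begin{proof}
Here $n = 4$. Put $d := d_0d_1 \ge 4$, so that $D = d^2$.

Suppose that $f$ misses $2$, so that $z_2 = z_0$ and $z_3 = z_1$ at every solution. For $r$ of degree less than $d_i$, Lemma~\ref{lem:values}(B) gives $\Tr(z_i\,r(z_i)) = \Tr(z_i\,r(z_{i+2})) = 0$. By Lemma~\ref{lem:monomial}, $p_i = z^{d_i}$ for all $i$, and hence $\psi_i = z_i^{d_i-1}$. The traces
\[
	\Tr(\psi_0\psi_1) = a_1d(d-1), \qquad \Tr(\psi_1\psi_2) = a_0d(d-1)
\]
must be equal, so $a_0 = a_1 =: a$. The solutions are now given by
\[
	z_0^{d_0} = (1+a)z_1, \qquad z_1^{d_1} = (1+a)z_0.
\]
If $a = -1$, the only solution is zero, which contradicts $\Tr(\psi_0\psi_1) \ne 0$. So $a \ne -1$. There are then $d - 1$ nonzero solutions, and $\psi_0\psi_1 = (1+a)^2$ at each of them. Let $\nu$ be the sum of their multiplicities. By \eqref{eq:stick} and \eqref{eq:matching},
\begin{align*}
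	(1+a)^2\nu &= \Tr(\psi_0\psi_1) = ad(d-1), \\
	(1+a)^4\nu &= \Tr(\psi_0\psi_1\psi_2\psi_3) = 2a^2(d-1)^2 + (d^2-1)(1+a^4).
\end{align*}
Set $b := a + a^{-1}$, so that $(1+a)^2 = a(b+2)$. Eliminating $\nu$ gives $(d+1)b^2 - db - 2d - 4 = 0$. Therefore
\begin{equation}\label{eq:b}
	(b,\nu) = \left(2,\ \frac{d(d-1)}{4}\right) \qquad \text{or} \qquad (b,\nu) = \left(-\frac{d+2}{d+1},\ d^2 - 1\right).
\end{equation}

Assume that $d > 4$. In both cases $\nu > d - 1$, so some nonzero solution has multiplicity greater than one. The Jacobian matrix of the four equations \eqref{eq:rec} is singular at that solution. This matrix commutes with the shift $i \mapsto i + 2$, and on the eigenspaces of the shift for $+1$ and $-1$ it acts by
\[
	\begin{pmatrix} d_0\psi_0 & -(1+a) \\ -(1+a) & d_1\psi_1 \end{pmatrix}
	\qquad \text{and} \qquad
	\begin{pmatrix} d_0\psi_0 & -(1-a) \\ 1-a & d_1\psi_1 \end{pmatrix}.
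\]
The first determinant is $(d-1)(1+a)^2 \ne 0$. The second is
\[
	d(1+a)^2 + (1-a)^2 = a\big((d+1)b + 2d - 2\big),
\]
which equals $4ad$ or $a(d-4)$ in the two cases of \eqref{eq:b}. Neither is zero, so we have a contradiction. Thus $d = 4$ and $d_0 = d_1 = 2$. By \eqref{eq:b}, either $b = 2$ or $b = -6/5$; that is, $(a-1)(5a^2+6a+5) = 0$.

Conversely, let $p_0 = p_1 = z^2$ and $a_0 = a_1 = a$. For $a = 1$, we checked in \S\ref{sec:intro} that every solution is degenerate. Suppose that $5a^2 + 6a + 5 = 0$, and write
\[
	(z_0,z_1,z_2,z_3) = (u + v,\ u' + v',\ u - v,\ u' - v').
\]
The equations \eqref{eq:rec} become
\[
	u^2 + v^2 = (1+a)u', \qquad u'^2 + v'^2 = (1+a)u, \qquad 2uv = (1-a)v', \qquad 2u'v' = -(1-a)v.
\]
At a nondegenerate solution we have $(v,v') \ne (0,0)$. Since $a \ne 1$, the last two equations then show that $uvu'v' \ne 0$, that $4uu' = -(1-a)^2$, and that $\xi := uv^2$ equals $-u'v'^2$. The first two equations give
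\[
	u^3 = (1+a)uu' - \xi, \qquad u'^3 = (1+a)uu' + \xi.
\]
Multiplying these, we obtain
\[
	\xi^2 = (uu')^2\big((1+a)^2 - uu'\big) = \tfrac14(uu')^2(5a^2 + 6a + 5) = 0.
\]
This contradicts $uv \ne 0$, so every solution is degenerate.
\end{proof}

\subsection{Proof of the main theorem}

It remains to assemble the cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps listed in the theorem miss the stated periods by Propositions~\ref{prop:two}, \ref{prop:threesix}, and \ref{prop:four}.

Conversely, suppose that $f$ misses $N$. Conjugate maps miss the same periods, so by Lemma~\ref{lem:normal} we may assume that $f$ is a normalized composition of $m$ H\'enon maps. Since solutions always exist, $f$ has a fixed point, and so $N \ge 2$. The condition on the degrees in Theorem~\ref{thm:count} is automatic in characteristic zero. By that theorem, $(m,N)$ is one of the five pairs in Lemma~\ref{lem:numerical}. Proposition~\ref{prop:threesix} rules out $(1,6)$ and shows that $(1,3)$ leads to (B). The pair $(1,2)$ leads to (A) by Proposition~\ref{prop:two}. The pairs $(1,4)$ and $(2,2)$ lead to (C) and (D) by Proposition~\ref{prop:four}.

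This argument shows that the normalized map is \emph{equal} to one of the listed maps. If it missed two periods, it would therefore have $m = 1$ and $p = z^2 + c$, and it would belong to two of the families (A), (B), (C). In these families $c$ equals $-\frac34(1+a)^2$, $-\frac34a$, and $0$, respectively. Equating the values of $c$ in pairs gives $a^2 + a + 1 = 0$ for (A) and (B), $a = -1$ for (A) and (C), and $a = 0$ for (B) and (C). Each of these contradicts the condition on $a$ in (B) or (C).
\end{proof}

\section{Further questions}

Our argument says nothing about the multipliers of the cycles it finds. Over $\bbC$, is there an absolute constant $N_0$ such that every automorphism of H\'enon type has a \emph{saddle} cycle of each length $N \ge N_0$? Also, the bound in Theorem~\ref{thm:count} is much smaller than the asymptotic count $d^N$ of \cite{bls}. We do not know whether that asymptotic holds uniformly over all compositions of H\'enon maps of degree $d$.

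Some restriction on the characteristic is needed in Theorem~\ref{thm:count}. In characteristic $\ell > 0$, the H\'enon map $h(x,y) = (y,\ y^\ell + 2y - x)$ is additive and $h - \id$ is injective. Hence $h^{\ell^e} - \id = (h - \id)^{\ell^e}$ is injective, and $h$ misses $\ell^e$ for every $e \ge 1$. It would be interesting to find all the maps that miss infinitely many periods, in the spirit of Pezda's work \cite{pezda} in one variable.

Finally, one may ask for a version of Theorem~\ref{thm:main} in higher dimension. Proposition~\ref{prop:trace} gives a partial answer for the \textbf{shift-like} automorphisms of Bedford and Pambuccian \cite{bp}, namely the maps
\[
	f(x_1,\ldots,x_k) = \big(x_2,\ldots,x_k,\ p(x_{k-\nu+1}) - ax_1\big)
\]
with $1 \le \nu \le k-1$, $a \in K^\times$, and $\deg p \ge 2$. Let $\varphi$ denote Euler's function.

\begin{prop}
In characteristic zero, a shift-like automorphism of $K^k$ has a point of exact period $N$ whenever $N \ge 2k$ and $\varphi(N) > k$.
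\end{prop}

\begin{proof}
After scaling, we may assume that $p$ is monic. The fixed points of $f^N$ are the solutions of
\[
	p(z_i) = z_{i+\nu} + az_{i+\nu-k} \qquad (i \in \bbZ/N\bbZ).
\]
Define $\psi_i$ and $\psi_T$ as before. By Proposition~\ref{prop:trace}, $\Tr(\psi_T)$ is a sum of nonzero terms, one for each permutation of $T$ which sends every $i \in T$ to $i + \nu$ or $i + \nu - k$.

Let $\sum_j e_jt^j$ be the quotient of $t^N - 1$ by the $N$th cyclotomic polynomial. It has degree $N - \varphi(N) < N - k$, it has $e_0 \ne 0$, and it is divisible by $t^{N'} - 1$ for every proper divisor $N'$ of $N$. Hence $E := \sum_j e_j\psi_{k+j}$ involves only the sites $k,\ldots,N-1$ and vanishes at every solution of exact period less than $N$.

Now expand $\Tr(\psi_1\cdots\psi_{k-1}E)$. A permutation as above must send $k - \nu$ to $k$ or $0$, so only the term $j = 0$ can contribute. For that term $T = \{1,\ldots,k\}$. Since $N \ge 2k$, exactly one of $i + \nu$ and $i + \nu - k$ lies in $T$ for each $i \in T$, and there is exactly one such permutation. So the trace is nonzero, and $E$ does not vanish at every solution.
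\end{proof}

We do not know the full list of exceptions for shift-like maps. Nor do we know whether every regular polynomial automorphism of $K^k$ has points of all exact periods beyond a bound depending only on $k$.

\end{document}
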